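\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathscr E}
\newcommand{\mass}{\mathscr M}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\btan}{\operatorname{\mathbf{tan}}}
\newcommand{\barctan}{\operatorname{\mathbf{arctan}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Intermediate measures and a short proof of geodesic
$\lambda$-convexity\\ for the Hellinger--Kantorovich distance}
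\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liero, Mielke, and Savar\'e on the
geodesic $\lambda$-convexity of integral functionals with respect to the
Hellinger--Kantorovich distance.

A first variation of the static problem shows that both endpoints of a geodesic
are recovered from any intermediate measure by means of one
$\mathrm C^{1,1}$ function. Minkowski's determinant inequality then gives a
pointwise inequality between the three densities, and the theorem follows by
integration.

The argument covers every geodesic, singular measures, and nonsmooth,
extended-valued energy densities. It uses no duality theorem, no
Hamilton--Jacobi equation, and no derivative in time. The same construction
proves that the criterion is necessary.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

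The Hellinger--Kantorovich distance $\HK$, also known as the
Wasserstein--Fisher--Rao distance, goes back to
\cite{LMS16,LMS18,KMV16,CPSV18}. It compares finite measures of different mass
by allowing growth and decay in addition to transport. Liero, Mielke, and
Savar\'e \cite{LMS23} determined which functionals of the form
\begin{equation}\label{eq:E}
 \EE(\mu)=\int_\Omega E(c)\dd x+E'_\infty\,\mu^\perp(\Omega),\qquad
 \mu=c\Leb+\mu^\perp,\quad \mu^\perp\perp\Leb,\quad
 E'_\infty:=\lim_{k\to\infty}\frac{E(k)}k,
\end{equation}
are $\lambda$-convex along its geodesics. Their result is the unbalanced
counterpart of McCann's theorem \cite{McC97}. The criterion is expressed through
the function
\begin{equation}\label{eq:N}
 N_{\lambda,E}(\rho,\gamma):=\Big(\frac\rho\gamma\Big)^d
 E\Big(\frac{\gamma^{d+2}}{\rho^d}\Big)-\frac\lambda2\gamma^2,
 \qquad \rho,\gamma>0.
\end{equation}
By \cite[Thm.\,7.2]{LMS23}, $\EE$ is geodesically $\lambda$-convex if
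$N_{\lambda,E}$ is convex and $(d{-}1)N_{\lambda,E}$ is non-increasing in
$\rho$.

The original proof follows the geodesic in time. It establishes the regularity
of optimal dual potentials, evolves them by forward and backward Hopf--Lax flows,
and derives second-order differential equations for the characteristics on the
contact set of these flows \cite[Sects.\,3--5]{LMS23}. The energy is then
differentiated twice. Nonsmooth densities $E$ require a mollification, and
singular measures require a splitting of the geodesic. Here we show that it is
enough to look at one intermediate time.

\subsection{One potential for an intermediate measure}

Fix $t\in(0,1)$, put $t_0:=1-t$ and $t_1:=t$, and let $\mu$ be the point at time
$t$ of a geodesic from $\mu_0$ to $\mu_1$. Then $\mu$ minimizes
$\sum_i t_i\HK^2(\cdot,\mu_i)$. From this property we obtain, in
Sections~\ref{s:HK} and~\ref{s:pot}, two nonnegative $\mathrm C^{1,1}$ functions
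on $\R^d$ with $u_0+u_1=1$ such that
\[
 t_i^2\mu_i=(T_i)_\sharp(w_i^2\mu),\qquad
 T_i(x)=x+\barctan\frac{\nabla u_i(x)}{2u_i(x)},\qquad
 w_i^2=u_i^2+\tfrac14|\nabla u_i|^2 .
\]
The point $x$ is a convex combination $\theta_0T_0(x)+\theta_1T_1(x)$ with
weights $\theta_i\le w_i$. Since the Hessians of $u_0$ and $u_1$ cancel,
Minkowski's inequality bounds the Jacobians of $T_0$ and $T_1$ jointly. For the
densities $c,c_0,c_1$ of $\mu,\mu_0,\mu_1$, taken to be $+\infty$ on the singular
parts, the outcome of Section~\ref{s:dens} is
\begin{equation}\label{eq:introdens}
 \sum_{i:\,u_i>0}\Big(\frac{\theta_i^{d-2}\,w_i^4}{t_i^2\;c_i\circ T_i}\Big)^{1/d}
 \le c^{-1/d}\qquad\mu\text{-a.e.}
\end{equation}

\subsection{Geodesic \texorpdfstring{$\lambda$}{lambda}-convexity of functionals}

Inequality \eqref{eq:introdens} does not involve $E$. In Section~\ref{s:cond},
one application of the convexity of \eqref{eq:N} turns it into a pointwise
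inequality for the energy per unit mass. Integration against $\mu$ gives the
main result, Theorem~\ref{th:main}, under the hypotheses of
\cite[Thm.\,7.2]{LMS23}. The monotonicity in $\rho$ can be omitted, because it
holds for every convex $E$ with $E(0)=0$. Theorem~\ref{th:nec} proves the
converse by testing with uniform measures on small concentric balls.

Concerning $\HK$, we quote only the basic facts from \cite{LMS18} that are
collected in Theorem~\ref{th:cone}. The other ingredients are the gluing lemma,
Rademacher's theorem, the area formula, and Minkowski's determinant inequality.
No result of \cite{LMS23} is used.

\subsection{Earlier work and applications}

The criterion is due to \cite{LMS23}. So is the use, in this setting, of two
semiconvex envelopes that touch on the intermediate measure; for the balanced
case see \cite[Ch.\,7]{Vil09}. The substitution $u_1=t(1+2(1{-}t)\xi_t)$ turns
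$(T_i,w_i/t_i)$ into the transport-growth pairs of that paper. Our
Lemma~\ref{le:scalar} is related to \cite[Sect.\,7.3]{LMS23}, where for
$2\le d\le4$ convexity and a scaling monotonicity are combined without
differentiating $E$; that argument still rests on the differential equations
for the characteristics. We do not recover the finer regularity theory of
\cite{LMS23}.

The passage from a Jacobian inequality to convexity is McCann's method
\cite{McC97}. Issuing the maps from the intermediate measure is the strategy
used for Wasserstein barycenters in \cite{AC11,KP17}. Barycenters for $\HK$ are
studied in \cite{CP19,FMS21}, and a constraint on squared cosines like
\eqref{eq:touch} appears in the dual problem of \cite[Sect.\,4.2]{BMS22}.
Lemma~\ref{le:ilm} is Ilmanen's insertion lemma \cite{Ilm93}, proved with a
convex envelope as in \cite{FZ10}. Bernard \cite{Ber07} used a
$\mathrm C^{1,1}$ regularization of a similar kind in weak KAM theory.

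Necessity is shown in \cite[Thm.\,7.5]{LMS23} for $E$ of class $\mathrm C^2$ in
the interior of its domain. Laschos \cite{Las26}, working with real-valued $E$
and explicit test measures, has shown that convexity along one geodesic for each
pair of measures already implies the criterion. We claim no priority for that
refinement. Applications of the criterion to gradient flows can be found in
\cite{DC20,LM26,Las26}.

\bigskip
\centerline{\large\bfseries Main notation}
\smallskip
\begin{center}\small
\begin{tabular}{ll}
$\MM(\Omega)$, $\mass(\mu)$ & finite nonnegative Borel measures concentrated on $\Omega$; total mass\\
$t_0,t_1$ & the weights $1-t$ and $t$; the index $i$ ranges over $\{0,1\}$\\
$C(z)$ & the truncated cosine $\cos(\min\{|z|,\pi/2\})$\\
$L$, $\btan$, $\barctan$ & $L(z)=-\log\cos|z|$, its gradient, and the inverse of the gradient\\
$u_i,U_i,T_i,w_i$ & potentials, positivity sets, maps, and growth factors, see \eqref{eq:Tw}\\
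$a_i,b_i,\theta_i$ & displacement lengths and weights, see \eqref{eq:abtheta}\\
$\phi$ & the energy per unit mass $E(k)/k$, see \eqref{eq:phi}
\end{tabular}
\end{center}

\section{The Hellinger--Kantorovich distance}\label{s:HK}

In this section, we recall the static description of $\HK$ and compute a first
variation at an intermediate measure.

\subsection{Cone space formulation}

Let $C(z):=\cos(\min\{|z|,\pi/2\})$ for $z\in\R^d$. Geodesics are always
minimizing and are parametrized on $[0,1]$ with constant speed. The following
formula may be taken as the definition of $\HK$.

\begin{theorem}[Cone space formulation {\cite[Sects.\,7, 8]{LMS18}}]\label{th:cone}
For $\nu_0,\nu_1\in\MM(\R^d)$,
\begin{equation}\label{eq:cone}
 \HK^2(\nu_0,\nu_1)=\mass(\nu_0)+\mass(\nu_1)
 -2\max_\beta\int r_0r_1\,C(x_0-x_1)\dd\beta ,
\end{equation}
where $\beta$ ranges over the finite nonnegative Borel measures on
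$(\R^d\times[0,\infty))^2$ with $(x_i)_\sharp(r_i^2\beta)=\nu_i$. The maximum is
attained, $\HK$ is a distance, and any two measures are joined by a geodesic.
\end{theorem}

For closed $\Omega\subset\R^d$ we regard $\MM(\Omega)$ as a metric subspace of
$\MM(\R^d)$. Until the end of Section~\ref{s:dens} we fix $t\in(0,1)$, the
weights $t_0=1-t$ and $t_1=t$, and measures $\mu_0,\mu,\mu_1\in\MM(\R^d)$ with
\begin{equation}\label{eq:inter}
 \HK(\mu_0,\mu)=t_1\HK(\mu_0,\mu_1),\qquad \HK(\mu,\mu_1)=t_0\HK(\mu_0,\mu_1).
\end{equation}
The triangle inequality and the elementary bound
$t_0t_1(p+q)^2\le t_0p^2+t_1q^2$ give
\begin{equation}\label{eq:bary}
 t_0t_1\HK^2(\mu_0,\mu_1)\le\sum\nolimits_i t_i\HK^2(\nu,\mu_i)
 \quad\text{for all }\nu\in\MM(\R^d),\text{ with equality for }\nu=\mu .
\end{equation}

\subsection{First order optimality at an intermediate measure}

We write the points of $W:=(\R^d\times[0,\infty))^3$ as
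$\omega=(x,r,y_0,s_0,y_1,s_1)$, and use primes for the coordinates of a second
point $\omega'$.

\begin{proposition}[Optimality conditions]\label{pr:opt}
There are a finite measure $\beta$ concentrated on a closed set
$\Gamma\subset W$ and functions $h_i:\Gamma\to[0,1]$ with the following
properties.
\begin{enumerate}[\upshape(1)]
\item $x_\sharp\beta=\mu$, $(y_i)_\sharp(s_i^2\beta)=t_i^2\mu_i$, and
$s_i=h_i(\omega)\,C(x-y_i)$ on $\Gamma$.
\item For all $\omega,\omega'\in\Gamma$ and $z\in\R^d$,
\begin{equation}\label{eq:touch}
 h_0(\omega)\,C(z-y_0)^2+h_1(\omega')\,C(z-y_1')^2\le1,
\end{equation}
with equality if $\omega'=\omega$ and $z=x$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:mass}
 \mass(\mu)=t_0\mass(\mu_0)+t_1\mass(\mu_1)-t_0t_1\HK^2(\mu_0,\mu_1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: A maximization problem.} Call a finite nonnegative measure $\beta$
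on $W$ admissible if $r\in\mathrm L^2(\beta)$ and
$(y_i)_\sharp(s_i^2\beta)=t_i^2\mu_i$ for $i=0,1$. Set
\[
 \Phi(\beta):=\int(2r\bar r-r^2)\dd\beta,\qquad
 \bar r:=s_0C(x-y_0)+s_1C(x-y_1).
\]
Let $\nu:=x_\sharp(r^2\beta)$. Using $(x,r,y_i,s_i/t_i)_\sharp\beta$ as a
competitor in \eqref{eq:cone}, we get from \eqref{eq:bary}
\begin{equation}\label{eq:Phi}
 t_0t_1\HK^2(\mu_0,\mu_1)\le\sum\nolimits_i t_i\HK^2(\nu,\mu_i)
 \le\sum\nolimits_i t_i\mass(\mu_i)-\Phi(\beta).
\end{equation}

To attain equality, take optimal plans $\beta_i$ for the pairs $(\mu,\mu_i)$,
written in the variables $(x,r,y_i,s_i)$, where $s_i$ is $t_i$ times the second
radius. Replace the part of $\beta_i$ on $\{r>0\}$ by the image of $r^2\beta_i$
under $(x,r,y_i,s_i)\mapsto(x,1,y_i,s_i/r)$. This changes neither the
constraints nor the cost. The parts of $\beta_0$ and $\beta_1$ on $\{r=1\}$ now
have the same $x$-marginal $\mu$. By the gluing lemma
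\cite[Lem.\,5.3.2]{AGS08}, they are marginals of one measure on $W$. Add to it
the part of each $\beta_i$ on $\{r=0\}$, extended by
$(y_{1-i},s_{1-i})=(0,0)$.

The resulting $\beta$ is admissible, has $\nu=\mu$, and gives equality throughout
\eqref{eq:Phi}. Hence it maximizes $\Phi$. Replacing $r$ by $\bar r$ would
increase $\Phi$ by $\int(r-\bar r)^2\dd\beta$, so by continuity
\begin{equation}\label{eq:rbar}
 r=\bar r\in\{0,1\}\quad\text{on }\supp\beta .
\end{equation}
In particular $\Phi(\beta)=\int r^2\dd\beta=\mass(\mu)$, which is
\eqref{eq:mass}.

\emph{Step 2: Rerouting mass through a point $z$.} Fix $z\in\R^d$, numbers
$\alpha_0,\alpha_1\ge0$, and small balls $A_0,A_1\subset W$ centered at two
points of $\supp\beta$. Let $P_i$ be the restriction of $\beta$ to $A_i$,
normalized to mass one, and put
\[
 R(\omega,\omega'):=\alpha_0s_0\,C(z-y_0)+\alpha_1s_1'\,C(z-y_1').
\]
For small $\eps>0$ we modify $\beta$ in two ways. On $A_i$ we multiply the
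coordinate $s_i$ by $(1-\eps\alpha_i^2/\beta(A_i))^{1/2}$. Then we add the image
of $\eps P_0\otimes P_1$ under
\[
 (\omega,\omega')\mapsto\big(z,\,R(\omega,\omega'),\,y_0,\,\alpha_0s_0,\,y_1',\,\alpha_1s_1'\big).
\]
The first operation removes $\eps\alpha_i^2(y_i)_\sharp(s_i^2P_i)$ from the
$i$-th constraint and the second restores it, so the new measure is admissible.
The right derivative of $\Phi$ at $\eps=0$ is therefore nonpositive:
\[
 \iint R^2\dd P_0\dd P_1-\sum\nolimits_i\alpha_i^2\int rs_i\,C(x-y_i)\dd P_i\le0 .
\]
The integrands are continuous. Shrinking the balls gives, for all
$\omega,\omega'\in\supp\beta$,
\begin{equation}\label{eq:var}
 R(\omega,\omega')^2\le\alpha_0^2\,rs_0\,C(x-y_0)+\alpha_1^2\,r's_1'\,C(x'-y_1').
\end{equation}

\emph{Step 3: Choice of the parameters.} Taking $\omega'=\omega$, $z=y_i$,
$\alpha_i=1$, and $\alpha_{1-i}=0$ in \eqref{eq:var} shows that
$s_i\le r\,C(x-y_i)$ on $\supp\beta$. Thus $s_0=s_1=0$ where $r=0$, and we may
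restrict $\beta$ to $\Gamma:=\supp\beta\cap\{r=1\}$. On $\Gamma$ set
$h_i:=s_i/C(x-y_i)\le1$ if $s_i>0$, and $h_i:=0$ otherwise. This gives (1).

For $\omega,\omega'\in\Gamma$ choose $\alpha_0=C(z-y_0)/C(x-y_0)$ if $s_0>0$ and
$\alpha_0=0$ otherwise, and choose $\alpha_1$ in the same way from $\omega'$.
If $G$ denotes the left-hand side of \eqref{eq:touch}, then \eqref{eq:var} reads
$G^2\le G$. Hence $G\le1$. For $\omega'=\omega$ and $z=x$ we have
$G=\bar r=1$ by \eqref{eq:rbar}.
\end{proof}

\section{Regularity of the potentials}\label{s:pot}

We now separate the two families of functions in \eqref{eq:touch} by a single
$\mathrm C^{1,1}$ function.

\begin{lemma}[Ilmanen's insertion lemma]\label{le:ilm}
Let $f\le g$ be real functions on $\R^d$ such that $f+|\cdot|^2$ is convex and
$g-|\cdot|^2$ is concave. Then there is $u\in\mathrm C^1(\R^d)$ with
$f\le u\le g$ whose gradient is $2$-Lipschitz.
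\end{lemma}

\begin{proof}
Let $v$ be the largest convex minorant of $G:=g+|\cdot|^2$, so that
$f+|\cdot|^2\le v\le G$. As $G-2|\cdot|^2$ is concave, for every $e\in\R^d$ the
convex function $z\mapsto\frac12(v(z+e)+v(z-e))-2|e|^2$ lies below $G$, and
hence below $v$. Thus
\[
 0\le v(z+e)+v(z-e)-2v(z)\le4|e|^2 ,
\]
which gives $0\le\D^2v\le4I$ in the sense of distributions. Take
$u:=v-|\cdot|^2$.
\end{proof}

The function $L(z):=-\log\cos|z|$ is smooth and even on $\{|z|<\pi/2\}$. Its
gradient is $\btan z:=\tan(|z|)\,z/|z|$. Its Hessian has the eigenvalue
$1+\tan^2|z|$ in the direction of $z$ and the eigenvalue $\tan(|z|)/|z|$ in the
orthogonal directions, and it equals $I$ at $z=0$. Hence $\btan$ is a
diffeomorphism onto $\R^d$. We denote its inverse by $\barctan$.

For nonnegative $u_i\in\mathrm C^{1,1}(\R^d)$ we set
\begin{equation}\label{eq:Tw}
 U_i:=\{u_i>0\},\qquad w_i:=\sqrt{u_i^2+\tfrac14|\nabla u_i|^2},\qquad
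 T_i(x):=x+\barctan\frac{\nabla u_i(x)}{2u_i(x)}\quad\text{for }x\in U_i .
\end{equation}
The map $T_i$ is locally Lipschitz on the open set $U_i$. Outside $U_i$ we have
$\nabla u_i=0$ and $w_i=0$, and there we put $T_i(x):=x$.

\begin{theorem}[Potentials of an intermediate measure]\label{th:pot}
There are functions $u_0,u_1:\R^d\to[0,1]$ with $u_0+u_1=1$ and $2$-Lipschitz
gradients, and a Borel set $S$ of full $\mu$-measure, such that for $i=0,1$:
\begin{enumerate}[\upshape(1)]
\item for every $x\in S\cap U_i$ the function
$z\mapsto\frac12\log u_i(z)+L(z-T_i(x))$ has a local minimum at $x$;
\item $t_i^2\mu_i=(T_i)_\sharp(w_i^2\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $z\mapsto C(z)^2$ is of class $\mathrm C^1$ and vanishes for
$|z|\ge\pi/2$. For $|z|<\pi/2$ its Hessian has the eigenvalues $-2\cos(2|z|)$
and $-\sin(2|z|)/|z|$, which are at least $-2$. Since $0\le h_i\le1$, the
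envelopes
\[
 f_i(z):=\sup_{\omega\in\Gamma}h_i(\omega)\,C(z-y_i)^2\in[0,1]\qquad(\sup\emptyset:=0)
\]
are such that $f_i+|\cdot|^2$ is convex. By \eqref{eq:touch}, $f_0\le1-f_1$.
Insert $u_0$ between these two functions by Lemma~\ref{le:ilm}, and set
$u_1:=1-u_0$. Then $u_i\ge f_i$ for both $i$. The set $S:=x(\Gamma)$ is
$\sigma$-compact and has full $\mu$-measure.

\underline{Assertion (1).} Let $\omega\in\Gamma$. We have
$u_i(z)\ge h_i(\omega)C(z-y_i)^2$ for all $z$. At $z=x$ both sides add up to $1$
when summed over $i$, so equality holds there. If $x\in U_i$, it follows that
$h_i(\omega)>0$, that $|x-y_i|<\pi/2$, and that
$z\mapsto\frac12\log u_i(z)+L(z-y_i)$ has a local minimum at $x$. The first order
condition $\btan(y_i-x)=\nabla u_i(x)/(2u_i(x))$ says that $y_i=T_i(x)$.

\underline{Assertion (2).} Let $\omega\in\Gamma$. If $x\in U_i$, then
\[
 s_i=h_i(\omega)\cos|x-y_i|=\frac{u_i(x)}{\cos|x-y_i|}=w_i(x).
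\]
If $x\notin U_i$, then $h_i(\omega)C(x-y_i)^2=0$ and so $s_i=0=w_i(x)$. The claim
now follows from Proposition~\ref{pr:opt}(1).
\end{proof}

\section{Densities along geodesics}\label{s:dens}

In this section, we prove \eqref{eq:introdens}. With the functions of
Theorem~\ref{th:pot}, define at every $x\in\R^d$
\begin{equation}\label{eq:abtheta}
 a_i:=|T_i(x)-x|<\frac\pi2,\qquad b_i:=u_i\,\frac{\tan a_i}{a_i},\qquad
 b:=b_0+b_1,\qquad\theta_i:=\frac{b_i}b,
\end{equation}
where $\tan(0)/0:=1$. Let $I(x):=\{i: x\in U_i\}$, which is never empty. Since
$a_i\le\tan a_i$ and $\sin a_i\le a_i$, we have
\begin{equation}\label{eq:chain}
 u_i\le b_i\le w_i=\frac{u_i}{\cos a_i}\le u_i(1+\tan^2a_i).
\end{equation}
In particular $b\ge1$, and $\theta_i>0$ exactly for $i\in I(x)$. Moreover
$b_i(T_i(x)-x)=\frac12\nabla u_i$ and $\nabla u_0+\nabla u_1=0$. Therefore
\begin{equation}\label{eq:theta}
 0\le\theta_i\le w_i,\qquad\theta_0+\theta_1=1,\qquad
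 x=\theta_0T_0(x)+\theta_1T_1(x).
\end{equation}
By Theorem~\ref{th:pot}(2), $T_i(x)\in\supp\mu_i$ for $\mu$-a.e.\ $x\in U_i$.
So \eqref{eq:theta} shows that $\MM(\Omega)$ contains all geodesics between its
points whenever $\Omega$ is closed and convex.

\subsection{The Jacobian inequality}

For $x\in U_i$ let $J_i(x):=|\det\D T_i(x)|$ if $\nabla u_0$ is differentiable
at $x$, and $J_i(x):=0$ otherwise. By Rademacher's theorem, the second case
occurs only on a Lebesgue null set.

\begin{proposition}[Jacobian inequality]\label{pr:jac}
At every $x\in S$,
\[
 \sum_{i\in I(x)}\big(\theta_i^{d-2}\,w_i^2\,J_i\big)^{1/d}\le1 .
\]
\end{proposition}

\begin{proof}
We may assume that $\nabla u_0$ is differentiable at $x$. Choose orthonormal
coordinates in which $\nabla u_0(x)$ is a multiple of $e_1$, and consider the
symmetric matrices
\[
 M_i:=\tfrac12\D^2u_i(x)+\diag\big(u_i(1-\tan^2a_i),\,b_i,\dots,b_i\big).
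\]
If $i\notin I(x)$, then $x$ minimizes $u_i$ and $M_i=\frac12\D^2u_i(x)\ge0$. If
$i\in I(x)$, put
\[
 H_i:=\D^2L(T_i(x)-x)=\diag\big(1+\tan^2a_i,\,b_i/u_i,\dots,b_i/u_i\big).
\]
Since $|\nabla u_i|=2u_i\tan a_i$, we have
$\frac12\D^2\log u_i=\frac1{2u_i}\D^2u_i-2\tan^2(a_i)\,e_1\otimes e_1$.
Differentiating the identity $\nabla L(T_i(z)-z)=\frac12\nabla\log u_i(z)$ at
$z=x$ then yields
\[
 M_i=u_i\big(H_i+\tfrac12\D^2\log u_i\big)=u_iH_i\,\D T_i(x).
\]
The first equality and Theorem~\ref{th:pot}(1) give $M_i\ge0$. The second
equality and \eqref{eq:chain} give
\[
 \det M_i=\frac{w_i^2}{u_i}\,b_i^{d-1}J_i\ge b_i^{d-2}w_i^2J_i .
\]
In the sum of the two matrices the Hessians cancel:
\[
 M_0+M_1=\diag(1-\eta,\,b,\dots,b),\qquad\eta:=\sum\nolimits_i u_i\tan^2a_i .
\]
By \eqref{eq:chain} we have $b\le1+\eta$. Hence $b(1-\eta)\le1$ and
$\det(M_0+M_1)\le b^{d-2}$. Now apply Minkowski's inequality for positive
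semidefinite matrices,
\[
 (\det M_0)^{1/d}+(\det M_1)^{1/d}\le\big(\det(M_0+M_1)\big)^{1/d},
\]
and divide by $b^{(d-2)/d}$.
\end{proof}

\subsection{The interpolation inequality for densities}

By the \emph{density} of $\nu\in\MM(\R^d)$ we mean a Borel version
$c_\nu:\R^d\to[0,\infty]$ of its Lebesgue density that equals $+\infty$ on a
Lebesgue null set carrying $\nu^\perp$. Then $c_\nu>0$ holds $\nu$-a.e. We write
$c,c_0,c_1$ for the densities of $\mu,\mu_0,\mu_1$ and use $1/\infty=0$.

\begin{theorem}[Interpolation of densities]\label{th:dens}
For $\mu$-a.e.\ $x$, the numbers $c(x)$ and $c_i(T_i(x))$, $i\in I(x)$, belong to
$(0,\infty]$, and \eqref{eq:introdens} holds at $x$.
\end{theorem}

\begin{proof}
Positivity follows from Theorem~\ref{th:pot}(2), as $w_i>0$ on $U_i$. By
Proposition~\ref{pr:jac} it suffices to show that
\begin{equation}\label{eq:cov}
 \frac{w_i^2}{t_i^2\;c_i\circ T_i}\le\frac{J_i}c\qquad\mu\text{-a.e.\ in }U_i .
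\end{equation}
Up to a $\mu$-null set, the points where \eqref{eq:cov} fails lie in the union,
over rational $k>0$, of the Borel sets
\[
 Z_k:=\{x\in U_i:\ c_i(T_i(x))\le k,\ \ t_i^2kJ_i(x)<w_i^2(x)c(x)\}.
\]
Let $A\subset Z_k$ be compact. The area formula \cite[Sect.\,3.3]{EG92} gives
$\Leb(T_i(A))\le\int_AJ_i\dd x$. Since $c_i\le k$ on $T_i(A)$, this set does not
meet the null set carrying $\mu_i^\perp$. Therefore
\[
 \int_Aw_i^2c\dd x+\int_Aw_i^2\dd\mu^\perp\le t_i^2\mu_i(T_i(A))
 \le t_i^2k\,\Leb(T_i(A))\le\int_At_i^2kJ_i\dd x .
\]
As $t_i^2kJ_i<w_i^2c$ and $w_i>0$ on $A$, this forces $\Leb(A)=\mu^\perp(A)=0$.
By inner regularity, $\mu(Z_k)=0$.
\end{proof}

\section{Preliminary discussion of the convexity condition}\label{s:cond}

From now on we work under the assumptions of \cite[Sect.\,7.2]{LMS23}:
\begin{subequations}\label{eq:ass}
\begin{align}
 &\begin{aligned}
  &E:[0,\infty)\to\R\cup\{\infty\}\text{ is convex and lower semicontinuous,}\\
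  &E(0)=0,\text{ and }E(c_\circ)<\infty\text{ for some }c_\circ>0;
 \end{aligned}\\
 &\begin{aligned}
  &\Omega\subset\R^d\text{ is closed and convex with nonempty interior,}\\
  &\text{and }\Omega\text{ is bounded if }\textstyle\lim_{k\downarrow0}E(k)/k=-\infty.
 \end{aligned}
\end{align}
\end{subequations}
The energy per unit mass,
\begin{equation}\label{eq:phi}
 \phi(k):=E(k)/k\quad\text{for }0<k<\infty,\qquad\phi(\infty):=E'_\infty,
\end{equation}
is non-decreasing and left-continuous on $(0,\infty]$, with values in
$\R\cup\{\infty\}$. Writing $N:=N_{0,E}$, we have
\begin{equation}\label{eq:Ephi}
 \EE(\nu)=\int\phi(c_\nu)\dd\nu\quad\text{for }\nu\in\MM(\Omega),\qquad
 N(\rho,\gamma)=\gamma^2\phi\Big(\frac{\gamma^{d+2}}{\rho^d}\Big).
\end{equation}
The negative part of $\phi(c_\nu)$ is $\nu$-integrable. Indeed, either $\phi$ is
bounded below, or $\Omega$ is bounded and we use an affine minorant of $E$.
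Formula \eqref{eq:Ephi} also shows that $N_{\lambda,E}$ is automatically
non-increasing in $\rho$.

\begin{lemma}[Pointwise convexity inequality]\label{le:scalar}
Assume that $N$ is convex. Let $\emptyset\ne I\subset\{0,1\}$, and let the
numbers $0<\theta_i\le w_i$ and $k,k_i\in(0,\infty]$, $i\in I$, satisfy
\begin{equation}\label{eq:hyp}
 \sum_{i\in I}\theta_i=1,\qquad
 \sum_{i\in I}\Big(\frac{\theta_i^{d-2}w_i^4}{t_i^2k_i}\Big)^{1/d}\le k^{-1/d}.
\end{equation}
Then $\phi(k)\le\sum_{i\in I}t_i^{-1}w_i^2\,\phi(k_i)$.
\end{lemma}

\begin{proof}
The function $s\mapsto N(s,s)=E(s^2)$ is convex on $(0,\infty)$ and tends to $0$
as $s\downarrow0$. Hence
\begin{equation}\label{eq:mono}
 E(\sigma^2m)\le\sigma E(m),\quad\text{that is,}\quad
 \sigma\phi(\sigma^2m)\le\phi(m),\qquad\text{for }0<\sigma\le1,\ 0<m<\infty .
\end{equation}

For any $k'\in(0,k)$ we can lower the $k_i$ to finite positive values for which
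\eqref{eq:hyp} holds with equality and with $k'$ in place of $k$. Since $\phi$
is non-decreasing and left-continuous, we may therefore assume that $k$ and the
$k_i$ are finite and that equality holds in \eqref{eq:hyp}. Put
\[
 \gamma_i:=\frac{\sqrt k}{t_i}\,\theta_i,\qquad
 \rho_i:=\frac{\sqrt k}{t_i}\Big(\frac{k\,\theta_i^{d-2}w_i^4}{t_i^2k_i}\Big)^{1/d}.
\]
Then $\sum_{i\in I}t_i(\rho_i,\gamma_i)=(\sqrt k,\sqrt k)$ and
$\gamma_i^{d+2}/\rho_i^d=(\theta_i/w_i)^4k_i$. Consequently,
\[
 k\phi(k)=N(\sqrt k,\sqrt k)\le\sum_{i\in I}t_iN(\rho_i,\gamma_i)
 =k\sum_{i\in I}\frac{\theta_i^2}{t_i}\,\phi\Big(\frac{\theta_i^4}{w_i^4}\,k_i\Big)
 \le k\sum_{i\in I}\frac{w_i^2}{t_i}\,\phi(k_i).
\]
The first inequality is the convexity of $N$ if $I=\{0,1\}$. If $I=\{i\}$, it
reads $E(k)\le t_iE(k/t_i^2)$, which is \eqref{eq:mono} with $\sigma=t_i$. The
second inequality is \eqref{eq:mono} with $\sigma=(\theta_i/w_i)^2$.
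\end{proof}

\section{Proof of geodesic convexity of \texorpdfstring{$\EE$}{E}}

We consider, for geodesics $(\mu_t)_{t\in[0,1]}$ in $\MM(\Omega)$ and
$t\in(0,1)$, the inequality
\begin{equation}\label{eq:lcvx}
 \EE(\mu_t)\le(1-t)\EE(\mu_0)+t\,\EE(\mu_1)-\frac\lambda2\,t(1-t)\HK^2(\mu_0,\mu_1).
\end{equation}
As in \cite{LMS23}, it suffices to treat $\lambda=0$. Indeed,
$\tilde E(k):=E(k)-\frac\lambda2k$ again satisfies \eqref{eq:ass}, it generates
the functional $\EE-\frac\lambda2\mass$, and $N_{0,\tilde E}=N_{\lambda,E}$. By
\eqref{eq:mass}, inequality \eqref{eq:lcvx} for $(E,\lambda)$ is equivalent to
the same inequality for $(\tilde E,0)$.

\subsection{The main result on geodesic \texorpdfstring{$\lambda$}{lambda}-convexity}

\begin{theorem}[Geodesic convexity of $\EE$]\label{th:main}
Assume \eqref{eq:ass}, let $\lambda\in\R$, and suppose that $N_{\lambda,E}$ is
convex on $(0,\infty)^2$. Then \eqref{eq:lcvx} holds along every geodesic in
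$(\MM(\Omega),\HK)$. Consequently,
$t\mapsto\EE(\mu_t)-\frac\lambda2t^2\HK^2(\mu_0,\mu_1)$ is convex on $[0,1]$.
\end{theorem}

\begin{proof}
Let $\lambda=0$ and $t\in(0,1)$. The measure $\mu:=\mu_t$ satisfies
\eqref{eq:inter}. By Theorem~\ref{th:dens}, \eqref{eq:theta}, and
Lemma~\ref{le:scalar},
\[
 \phi(c(x))\le\sum_{i\in I(x)}t_i^{-1}w_i^2(x)\,\phi\big(c_i(T_i(x))\big)
 \qquad\text{for $\mu$-a.e.\ }x .
\]
By Theorem~\ref{th:pot}(2) and \eqref{eq:Ephi},
\[
 \int_{U_i}t_i^{-1}w_i^2\,\phi(c_i\circ T_i)\dd\mu
 =t_i\int\phi(c_i)\dd\mu_i=t_i\EE(\mu_i),
\]
and all integrands have integrable negative parts. Integration against $\mu$
therefore gives $\EE(\mu)\le t_0\EE(\mu_0)+t_1\EE(\mu_1)$. The last assertion
follows by applying \eqref{eq:lcvx} to subarcs of the geodesic.
\end{proof}

\subsection{Necessity of the condition on \texorpdfstring{$E$}{E}}

By Theorem~\ref{th:cone} and the observation after \eqref{eq:theta}, any two
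measures in $\MM(\Omega)$ are joined by a geodesic in $\MM(\Omega)$. The next
result thus shows that the condition in Theorem~\ref{th:main} is also necessary.

\begin{theorem}[Necessity]\label{th:nec}
Assume \eqref{eq:ass} and let $\lambda\in\R$. If any two measures of finite
energy in $\MM(\Omega)$ are joined by at least one geodesic that satisfies
\eqref{eq:lcvx} for all $t\in(0,1)$, then $N_{\lambda,E}$ is convex.
\end{theorem}

\begin{proof}
Let $\lambda=0$ and, after a translation, let $0$ be an interior point of
$\Omega$. Fix $t\in(0,1)$ and two points $(\rho_i,\gamma_i)$ at which $N$ is
finite. Put $(\rho,\gamma):=\sum_it_i(\rho_i,\gamma_i)$ and
$R_i:=\rho_i/\gamma_i$. Write $B_r$ for the closed ball of radius $r$ about $0$,
and let $v_\eps:=\Leb(B_\eps)$.

For small $\eps>0$ let $\mu_i$ be the uniform measure on
$B_{\eps R_i}\subset\Omega$ with mass $\gamma_i^2v_\eps$. Then
$\EE(\mu_i)=v_\eps N(\rho_i,\gamma_i)$. Let $\mu$ be the point at time $t$ of a
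geodesic satisfying \eqref{eq:lcvx}. By Theorem~\ref{th:pot}(2) we have
$\mu\ne0$, so $\mass(\mu)=\gamma_\eps^2v_\eps$ with $\gamma_\eps>0$. Below, the
constants in $O(\eps)$ depend only on the points $(\rho_i,\gamma_i)$.

By \eqref{eq:theta}, $\mu$-a.e.\ $x$ satisfies
\begin{equation}\label{eq:ball}
 |x|\le\eps\big(\theta_0(x)R_0+\theta_1(x)R_1\big).
\end{equation}
In particular $|x|=O(\eps)$ and $a_i=O(\eps)$. The functions $u_i$ are
$2$-Lipschitz, because
$0\le u_i(x-\frac12\nabla u_i(x))\le1-\frac14|\nabla u_i(x)|^2$. Hence
$w_i=u_i/\cos a_i=u_i(0)+O(\eps)$ holds $\mu$-a.e. Comparing masses in
Theorem~\ref{th:pot}(2), we find
\[
 t_i\gamma_i/\gamma_\eps=u_i(0)+O(\eps).
\]
Summing over $i$ gives $\gamma/\gamma_\eps=1+O(\eps)$, and therefore
$\theta_i\le w_i=t_i\gamma_i/\gamma+O(\eps)$ holds $\mu$-a.e. By
\eqref{eq:ball}, $\mu$ is concentrated on a ball $B_{\eps R_\eps}\subset\Omega$
with $R_\eps\to\rho/\gamma$ as $\eps\downarrow0$.

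Jensen's inequality on this ball, together with $E(k+m)\le E(k)+mE'_\infty$ for
the singular part, yields
\[
 v_\eps N(\gamma_\eps R_\eps,\gamma_\eps)
 =R_\eps^dv_\eps\,E\big(\gamma_\eps^2/R_\eps^d\big)\le\EE(\mu)
 \le v_\eps\sum\nolimits_it_iN(\rho_i,\gamma_i).
\]
Divide by $v_\eps$ and let $\eps\downarrow0$. Since $N$ is lower semicontinuous,
we obtain $N(\rho,\gamma)\le\sum_it_iN(\rho_i,\gamma_i)$.
\end{proof}

\end{document}
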